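\documentclass{amsart}

\usepackage{hyperref}

\swapnumbers

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Expl}[Thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}[1]{{\rm E}(#1)}
\newcommand{\del}{\delta}
\newcommand{\lam}{\lambda}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GH}{\text{\rm GH}}
\renewcommand{\rho}{\varrho}
\newcommand{\sub}{\subset}
\newcommand{\defl}{\mathrel{\mathop:}=}

\title{Sharp stability of tight spans of hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We determine how far apart the injective hulls, or tight spans, of two
$\del$-hyperbolic metric spaces can be. If the spaces are at
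Gromov--Hausdorff distance $\rho$, then their hulls are at distance at most
$\rho + \min\{\rho,\del/2\}$. This refines the bound $2\rho$ of Lang, Pav\'on,
and Z\"ust and reduces to their bound for trees when $\del = 0$. For all
$\rho$ and $\del$ the estimate is attained, and it is approached by finite
spaces, even if one of the two hulls is required to be a tree.
\end{abstract}

\maketitle


\section{Introduction}

In this note we find the exact modulus of continuity of the injective hull
construction $A \mapsto \E A$ on the class of $\del$-hyperbolic metric spaces,
with respect to the Gromov--Hausdorff distance $d_\GH$. A metric space $Y$ is
{\em injective} if $1$-Lipschitz maps into $Y$ can always be extended, as
$1$-Lipschitz maps, from a subset of a metric space to the whole space.
Isbell~\cite{Isb} showed that every metric space $A$ lies in a minimal
injective space $\E A$, unique up to isometry. Dress~\cite{Dre} found the same
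space independently and named it the tight span.

Writing $|xx'|$ for distances, we call a metric space
{\em $\del$-hyperbolic} if
\begin{equation} \label{eq:hyp}
|x_1x_2| + |x_3x_4| \le
\max\bigl\{ |x_1x_3| + |x_2x_4|,\, |x_1x_4| + |x_2x_3| \bigr\} + \del
\end{equation}
for all of its points $x_1,\dots,x_4$. This is Gromov's
condition~\cite{Gro}, normalized as in~\cite{L}. Every bounded space satisfies
it for some $\del$, and $A$ is $0$-hyperbolic exactly when $\E A$ is a metric
($\R$-)tree. Thus $\del$ measures the deviation of $A$ from a tree metric, the
model case in the applications of tight spans to phylogenetics
(see~\cite{DreMT}).

The first stability estimate, $d_\GH(\E A,\E B) \le 8\,d_\GH(A,B)$, is due to
Moezzi \cite[Theorem~1.55]{Moe}. Lang, Pav\'on, and
Z\"ust~\cite[Theorems~3.1 and~3.2]{LPZ} lowered the factor to two in general,
and to one for $0$-hyperbolic spaces. They also showed that two cannot be
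replaced by a smaller universal constant. We know of no later improvement of
these bounds. (A different continuity property of injective hulls of hyperbolic
spaces, in terms of boundaries at infinity, is proved in~\cite{BisP}.) Their
results leave open what happens between the two cases, in particular whether
the estimate for trees is stable when $\del$ becomes positive. We show that
any two $\del$-hyperbolic metric spaces $A,B$ satisfy
\begin{equation} \label{eq:main}
d_\GH(\E A,\E B) \le d_\GH(A,B) + \min\bigl\{ d_\GH(A,B),\, \del/2 \bigr\}
\end{equation}
(Theorem~\ref{Thm:main}). This contains both theorems of~\cite{LPZ} and is
strictly stronger than the factor two whenever $\del < 2\,d_\GH(A,B)$. On
$\del$-hyperbolic spaces, passing to the hull thus increases distances by at
most $\del/2$, however large they are.

Inequality~\eqref{eq:main} is optimal over the whole range of the parameters.
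For all $\rho,\del > 0$ we construct a bounded $\del$-hyperbolic space $A$ and
an {\em equilateral} space $B$ (one with a single nonzero distance) such that
$d_\GH(A,B) = \rho$ and equality holds (Example~\ref{Expl:equality}). That
example depends on $A$ being uncountable. A different construction, based on
graphs of large girth, gives finite spaces that come arbitrarily close to
equality, again with $B$ equilateral (Theorem~\ref{Thm:finite}). Since
equilateral spaces are $0$-hyperbolic, it follows that for all
$\rho,\del_1,\del_2 \ge 0$,
\begin{equation} \label{eq:modulus}
\sup d_\GH(\E A,\E B)
= \rho + \min\bigl\{ \rho,\, \tfrac12 \max\{\del_1,\del_2\} \bigr\},
\end{equation}
where the supremum extends over all $\del_1$-hyperbolic $A$ and
$\del_2$-hyperbolic $B$ with $d_\GH(A,B) = \rho$. The value is the same if only
finite spaces are admitted. (If $\rho = 0$ or $\del_1 = \del_2 = 0$, the lower
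bound comes from a point and an interval of length~$2\rho$, the hull of its
endpoints.)

In the examples of~\cite{LPZ}, the factor two appears in the limit as the
diameter tends to infinity, with $d_\GH(A,B) = 1$ and $\del = 8$. Here it is
attained with $d_\GH(A,B) = 1$, $\del = 2$, and diameter at most six.
By~\eqref{eq:main}, this value of $\del$ is the least possible.


\section{Maximal relations of bounded distortion}

All metric spaces are assumed to be nonempty. A {\em relation} between $X$ and
$Y$ is a set $R \sub X \times Y$. We write $\pi_X(R)$ and $\pi_Y(R)$ for its
projections and
\[
\dis(R) \defl \sup\bigl\{ \bigl| |xx'| - |yy'| \bigr| :
(x,y),(x',y') \in R \bigr\}
\]
for its {\em distortion}. For $\eps \ge 0$, we call $R$ {\em $\eps$-maximal} if
it is maximal under inclusion among the relations of distortion at
most~$\eps$. By Zorn's lemma, every relation of distortion at most $\eps$ is
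contained in an $\eps$-maximal one. Following~\cite{LPZ}, a set $A \sub X$
{\em spans} $X$ if for all $x,x' \in X$ and $\eta > 0$ some $a \in A$ satisfies
$|xx'| + |x'a| \le |xa| + \eta$. A subset of $X$ is an {\em $h$-net} if the
closed balls $B(x,h)$ around its points cover~$X$.

Injectivity will be used in the form given by Aronszajn and
Panitchpakdi~\cite{AroP}. Call a family of closed balls $B(x_i,r_i)$
{\em compatible} if $r_i + r_j \ge |x_ix_j|$ for all $i,j$. A metric space is
injective if and only if every compatible family of balls has a common point.

\begin{Prop} \label{Prop:net}
Let $X,Y$ be injective metric spaces, and let $R \sub X \times Y$ be a
$2\alpha$-maximal relation such that $\pi_X(R)$ spans $X$. Then $\pi_X(R)$ is
an $\alpha$-net in $X$. If $X$ is $\del$-hyperbolic, then $\pi_X(R)$ is also an
$h$-net in $X$ for every $h > \del/2$.
\end{Prop}

No hyperbolicity is required of $Y$. The first assertion
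is~\cite[Proposition~2.1]{LPZ}, and its proof is repeated below as the first
step. The idea of then moving the image point towards a suitable $y_2$ comes
from the treatment of trees in~\cite[Proposition~2.2]{LPZ}. For $\del > 0$ this
move alone increases the distortion. We compensate by moving the point in $X$
towards the partner $x_2$ of $y_2$ at the same time.

\begin{proof}
We may assume that either $h = \alpha$, or $\del/2 < h < \alpha$ and $X$ is
$\del$-hyperbolic. Suppose that there is a point $\bar x \in X$ with
$|x \bar x| > h$ for all $x \in \pi_X(R)$. We shall find $x_0 \in X$ and
$y_0 \in Y$ such that $|x_0 \bar x| \le h$ and
\begin{equation} \label{eq:goal}
\bigl| |xx_0| - |yy_0| \bigr| \le 2\alpha \quad \text{for all $(x,y) \in R$.}
\end{equation}
By maximality $(x_0,y_0)$ then belongs to $R$, which is a contradiction.
Throughout, $(x,y)$ and $(x',y')$ range over $R$.

The balls $B(y,|x\bar x| + \alpha)$ are compatible, so they have a common
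point $z \in Y$. Given $(x,y)$ and $\eta > 0$, choose $(x',y')$ with
$|x\bar x| + |\bar x x'| \le |xx'| + \eta$. Then
$|yz| \ge |yy'| - |y'z| \ge |x\bar x| - 3\alpha - \eta$. Therefore
\begin{equation} \label{eq:z}
|x\bar x| - 3\alpha \le |yz| \le |x\bar x| + \alpha.
\end{equation}

Assume first that $|yz| \ge |x\bar x| - 2\alpha - h$ for all $(x,y)$.
By~\eqref{eq:z}, this is so if $h = \alpha$. Then $B(\bar x,h)$ and the balls
$B(x,|yz| + 2\alpha)$ form a compatible family. A common point $x_0$ satisfies
$|xx_0| \le |yz| + 2\alpha$ and
$|yz| \le |x\bar x| + \alpha \le |xx_0| + 2\alpha$, so~\eqref{eq:goal} holds
with $y_0 \defl z$.

In the remaining case we have $\del/2 < h < \alpha$, and there is a pair
$(x_1,y_1) \in R$ with
\begin{equation} \label{eq:bad}
|y_1z| < |x_1\bar x| - 2\alpha - h.
\end{equation}
Choose $(x_2,y_2) \in R$ such that
$|x_1\bar x| + |\bar x x_2| \le |x_1x_2| + 2h - \del$. For every $x \in X$,
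condition~\eqref{eq:hyp} for $x_1,x_2,x,\bar x$ now gives
\[
|x_1\bar x| + |\bar x x_2| + |x\bar x| - 2h
\le \max\bigl\{ |xx_1| + |\bar x x_2|,\, |xx_2| + |\bar x x_1| \bigr\},
\]
that is,
\begin{equation} \label{eq:alt}
|xx_i| \ge |x\bar x| + |\bar x x_i| - 2h \quad \text{for $i = 1$ or $i = 2$.}
\end{equation}
Put $l \defl |\bar x x_2| - h > 0$ and
\[
g(x) \defl \max\bigl\{ |x\bar x| - h,\, |xx_2| - l \bigr\}.
\]
The balls $B(z,\alpha + h)$, $B(y_2,l)$, and $B(y,g(x) + 2\alpha)$ form a
compatible family, because
\begin{align*}
(\alpha + h) + l &= |\bar x x_2| + \alpha \ge |y_2z|, \\
(\alpha + h) + (g(x) + 2\alpha) &\ge |x\bar x| + 3\alpha \ge |yz|, \\
l + (g(x) + 2\alpha) &\ge |xx_2| + 2\alpha \ge |yy_2|, \\
(g(x) + 2\alpha) + (g(x') + 2\alpha) &\ge |xx'| - 2h + 4\alpha \ge |yy'|.
\end{align*}
Let $y_0$ be a common point. Then $|y_iy_0| \le |x_i\bar x| - h$ for both
$i = 1$ and $i = 2$. For $i = 2$ this holds by construction, and for $i = 1$
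it follows from~\eqref{eq:bad}, as
$|y_1y_0| \le |y_1z| + \alpha + h < |x_1\bar x| - \alpha$. Given $(x,y)$, we
take $i$ as in~\eqref{eq:alt} and obtain
\begin{equation} \label{eq:lower}
|yy_0| \ge |yy_i| - |y_iy_0|
\ge |xx_i| - 2\alpha - |x_i\bar x| + h \ge |x\bar x| - 2\alpha - h.
\end{equation}

Now consider the balls $B(\bar x,h)$, $B(x_2,l)$, and $B(x,|yy_0| + 2\alpha)$
in $X$. They are compatible by~\eqref{eq:lower}, the identity
$h + l = |\bar x x_2|$, and the inequalities
\[
l + |yy_0| + 2\alpha \ge |yy_2| + 2\alpha \ge |xx_2|, \qquad
|yy_0| + |y'y_0| + 4\alpha \ge |xx'|.
\]
Let $x_0$ be a common point. Since $|x_0\bar x| \le h$ and $|x_0x_2| \le l$,
the triangle inequality gives $|xx_0| \ge g(x)$. Hence
\[
|yy_0| - 2\alpha \le g(x) \le |xx_0| \le |yy_0| + 2\alpha,
\]
which is~\eqref{eq:goal}.
\end{proof}

For maps, this has the following consequence. Let $X,Y$ be injective, and let
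$X$ be $\del$-hyperbolic and spanned by $A$. Then, for every $\del' > \del$, a
map $f \colon A \to Y$ of distortion at most $\eps$ extends to a map $X \to Y$
of distortion at most $\eps + \min\{\eps,\del'\}$. Indeed, it suffices to
enlarge the graph of $f$ to an $\eps$-maximal relation $R$ and to send each
$x \notin A$ to some $y_0$, where $(x_0,y_0) \in R$ and
$2|xx_0| \le \min\{\eps,\del'\}$. In general one cannot take $\del' = \del$,
as~\cite[Example~2.3]{LPZ} shows for $\del = 0$.


\section{The Gromov--Hausdorff estimate}

A {\em correspondence} between $X$ and $Y$ is a relation $R$ with
$\pi_X(R) = X$ and $\pi_Y(R) = Y$. We work with the formula
\[
d_\GH(X,Y) = \frac12 \inf\bigl\{ \dis(R) :
\text{$R$ is a correspondence between $X$ and $Y$} \bigr\}
\]
from~\cite[Theorem~7.3.25]{BurBI}. Two facts about injective hulls are needed.
First, $A$ spans $\E A$, and every injective space spanned by a subset $A$ is
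isometric to $\E A$ \cite[Proposition~3.3]{LPZ}. Second, if $A$ is
$\del$-hyperbolic, then so is $\E A$ \cite[Proposition~1.3]{L}.

\begin{Thm} \label{Thm:main}
Let $A,B$ be $\del$-hyperbolic metric spaces, where $0 \le \del \le \infty$.
Then
\[
d_\GH(\E A,\E B) \le d_\GH(A,B) + \min\bigl\{ d_\GH(A,B),\, \del/2 \bigr\}.
\]
\end{Thm}

\begin{proof}
We may assume that $d_\GH(A,B) < \infty$. Put $X \defl \E A$ and
$Y \defl \E B$. Take a correspondence between $A$ and $B$ of finite distortion
$2\alpha$, and enlarge it to a $2\alpha$-maximal relation
$R \sub X \times Y$. Let $h = \alpha$ or $h > \del/2$. By
Proposition~\ref{Prop:net}, applied to $R$ and to its inverse, $\pi_X(R)$ and
$\pi_Y(R)$ are $h$-nets in $X$ and $Y$. Hence
\[
\bar R \defl \bigl\{ (x,y) \in X \times Y :
\text{$|xx_0| + |yy_0| \le h$ for some $(x_0,y_0) \in R$} \bigr\}
\]
is a correspondence, and $\dis(\bar R) \le 2\alpha + 2h$ by the triangle
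inequality. It follows that $d_\GH(X,Y) \le \alpha + \min\{\alpha,\del/2\}$.
Now let $\alpha$ tend to $d_\GH(A,B)$.
\end{proof}

We turn to optimality. The aim is to make $\E A$ contain more well separated
points than $\E B$ has room for. Both of our examples follow the same scheme.

Fix $\rho > 0$ and $0 < \lam \le 2\rho$, and put
$c \defl 1 + 2\rho/\lam \ge 2$. Let $A$ be the edge set of a simple bipartite
graph without isolated vertices whose vertex classes $P$ and $V$ have at least
two elements each. The endpoints of $a \in A$ are denoted by $p_a \in P$ and
$v_a \in V$. Given a symmetric function $q \colon A \times A \to \R$ and
$a_1,\dots,a_4 \in A$, we abbreviate $q_{ij} \defl q(a_i,a_j)$ and
\begin{equation} \label{eq:sums}
S_2 \defl q_{12} + q_{34}, \qquad S_3 \defl q_{13} + q_{24}, \qquad
S_4 \defl q_{14} + q_{23}.
\end{equation}
For a constant $\theta \ge 1$, we call $q$ {\em $\theta$-admissible} if
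\begin{enumerate}
\item
$q(a,b) = c$ if $p_a = p_b$, and $0 \le q(a,b) \le 2$ otherwise;
\item
$q(a,b) = 2$ if $a \ne b$ and $v_a = v_b$;
\item
for distinct $p,p' \in P$ there are edges $a$ at $p$ and $b$ at $p'$ with
$q(a,b) = 0$;
\item
$q(a,b) \ge \min\{q(a,e),q(b,e)\} - 1$ for all $a,b,e \in A$;
\item
$S_2 \ge \min\{S_3,S_4\} - \theta$ for all $a_1,\dots,a_4 \in A$.
\end{enumerate}
Condition~(5) says that the two smallest of the sums~\eqref{eq:sums} always
differ by at most~$\theta$. For a given quadruple, this is the case as soon as
\begin{equation} \label{eq:crit}
|S_3 - S_4| \le \theta \quad \text{and} \quad S_2 \ge S_3 - \theta.
\end{equation}

\begin{Lem} \label{Lem:scheme}
Suppose that $q$ is $\theta$-admissible. For distinct $a,b \in A$ put
\[
|ab| \defl 2\rho + \lam\bigl( 2 - q(a,b) \bigr),
\]
and let $B$ be the set $V$ with all nonzero distances equal to $2\lam$. Then
$A$ is a $\theta\lam$-hyperbolic metric space of diameter $2\rho + 2\lam$, and
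$d_\GH(A,B) = \rho$. Furthermore, $\E B$ is a star with $|V|$ edges of length
$\lam$, whereas $\E A$ contains points $x_p$, $p \in P$, at mutual distances at
least $2\rho + \lam$.
\end{Lem}

\begin{proof}
Let $a \ne b$. By~(1), $|ab| = \lam$ if $p_a = p_b$, and
$2\rho \le |ab| \le 2\rho + 2\lam$ otherwise. In particular $|ab| \ge \lam$.
For distinct $a,b,e$, condition~(4) thus gives
\[
|ab| \le \max\{|ae|,|be|\} + \lam \le |ae| + |be|,
\]
so $A$ is a metric space. Its diameter is $2\rho + 2\lam$ by~(3).
Inequality~\eqref{eq:hyp} with constant $\theta\lam$ follows from~(5) if the
four points are distinct, and from the triangle inequality if they are not.

The graph of $a \mapsto v_a$ is a correspondence between $A$ and $B$. If
$a \ne b$ and $v_a = v_b$, then $|ab| = 2\rho$ by~(2). If $v_a \ne v_b$, then
$-\lam \le |ab| - |v_av_b| \le 2\rho$. So the distortion is at most $2\rho$.
Since $\diam(A) - \diam(B) = 2\rho$, no correspondence has smaller distortion,
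and $d_\GH(A,B) = \rho$.

A star with $|V|$ edges of length $\lam$ is a complete metric tree, hence
injective, and it is spanned by its tips, which form a copy of $B$. It is
therefore isometric to $\E B$. Finally, for $p \in P$, the balls
$B(a,\lam/2) \sub \E A$ with $p_a = p$ are compatible; let $x_p$ be a common
point. If $p \ne p'$ and $a,b$ are as in~(3), then
$|x_px_{p'}| \ge |ab| - \lam = 2\rho + \lam$.
\end{proof}

\begin{Expl} \label{Expl:equality}
Given $\rho,\del > 0$, put $\lam \defl \min\{\del,2\rho\}$. Let $P$ be the set
of infinite binary sequences and $V$ the set of nonempty finite binary words.
Join $p$ to $v$ if $v$ is an initial segment of~$p$. For $a,b \in A$, let
$m(a,b) \in \{0,1,\dots,\infty\}$ be the length of the longest common initial
segment of $p_a$ and $p_b$. For finite $m$, put $w_m(a) \defl 1$ if $v_a$ has
length at most $m$, and $w_m(a) \defl 0$ otherwise. Put
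$w_\infty(a) \defl c/2$, and define
\[
q(a,b) \defl w_{m(a,b)}(a) + w_{m(a,b)}(b).
\]
We claim that $q$ is $1$-admissible. Conditions~(1), (2), and~(3) are
immediate. For the others, note that $w_m$ is nondecreasing in $m$ and that each
of the functions $w_m$ and $w_m - w_{m'}$ takes its values in an interval of
length one. Moreover, $m(a,b) \ge \min\{m(a,e),m(b,e)\}$. If, say,
$m(a,b) \ge m(a,e) = m$, then $q(a,b) \ge w_m(a) + w_m(b) \ge q(a,e) - 1$,
which proves~(4).

For~(5), number the four points so that $m_{12}$ is the largest of the values
$m_{ij} \defl m(a_i,a_j)$, $i \ne j$, and so that
$\mu \defl m_{13} \ge \nu \defl m_{14}$. Then $m_{23} = \mu$, $m_{24} = \nu$,
and $m_{34} \ge \nu$. With $W \defl \sum_i w_\nu(a_i)$ and
$g_i \defl w_\mu(a_i) - w_\nu(a_i)$ we have
\[
S_2 \ge W + g_1 + g_2, \qquad S_3 = W + g_1 + g_3, \qquad S_4 = W + g_2 + g_3,
\]
and~\eqref{eq:crit} holds with $\theta = 1$.

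By Lemma~\ref{Lem:scheme}, $A$ is $\del$-hyperbolic and $d_\GH(A,B) = \rho$.
As $V$ is countable, $\E B$ is separable. A correspondence between $\E A$ and
$\E B$ of distortion less than $2\rho + \lam$ would relate the uncountably many
points $x_p$ to points of $\E B$ whose mutual distances are bounded away from
zero, which is impossible. Together with Theorem~\ref{Thm:main}, this shows
that
\[
d_\GH(\E A,\E B) = \rho + \lam/2 = \rho + \min\{\rho,\del/2\}.
\]
For $\rho = 1$ and $\del = 2$, the nonzero distances in $A$ are $2$, $4$, and
$6$, and $d_\GH(\E A,\E B) = 2$.
\end{Expl}


\section{Finite examples}

The last argument has no direct finite analogue, since a finite binary tree has
fewer leaves than vertices. In this section we replace the linear order of the
edges at a vertex $p \in P$ by a cyclic order, and the underlying graph by a
finite one that is locally a tree.

\begin{Thm} \label{Thm:finite}
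For all $\rho,\del > 0$ and every integer $n \ge 2$ there exist a finite
$\del$-hyperbolic metric space $A$ and a finite equilateral metric space $B$
such that $d_\GH(A,B) = \rho$ and
\[
d_\GH(\E A,\E B) \ge \rho + \frac{n-1}{n+1}\,\min\{\rho,\del/2\}.
\]
\end{Thm}

We begin with the local computation. For $s,t \in [0,1]$ and integers
$r \ge 1$, define
\[
Q_r(s,t) \defl \frac{s+t}{2} + U_r(s,t), \qquad
U_r(s,t) \defl \begin{cases}
(s+t)/2 & \text{if $r = 1$,} \\
\min\{s,t\}/2 & \text{if $r = 2$,} \\
0 & \text{if $r \ge 3$.}
\end{cases}
\]
Each $Q_r$ is symmetric, and it is nondecreasing and $1$-Lipschitz in either
variable.

\begin{Lem} \label{Lem:tree}
Let $N$ be a set of vertices of a simplicial tree whose mutual distances are
even numbers $2r_{ij}$. For distinct $i,j \in N$, let $s_{ij} \in [0,1]$ be a
number that depends only on $i$ and on the first edge of the path from $i$
to~$j$. Put $Q_{ij} \defl Q_{r_{ij}}(s_{ij},s_{ji})$. Then, for distinct
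elements of $N$,
\begin{align}
Q_{ij} &\ge \min\{Q_{ik},Q_{jk}\} - 1, \label{eq:three} \\
Q_{ij} + Q_{kl} &\ge \min\{Q_{ik} + Q_{jl},\, Q_{il} + Q_{jk}\} - 1.
\label{eq:four}
\end{align}
\end{Lem}

\begin{proof}
Put $u_{ij} \defl U_{r_{ij}}(s_{ij},s_{ji})$, and call $i,j$ {\em neighbors} if
$r_{ij} = 1$. We have $0 \le u_{ij} \le (s_{ij} + s_{ji})/2 \le 1$, and
$u_{ij} \le 1/2$ unless $i,j$ are neighbors. Also, $s_{ij} = s_{ik}$ unless $i$
lies between $j$ and $k$. We claim that
\begin{equation} \label{eq:between}
u_{ik} \le u_{ij} \quad \text{and} \quad Q_{ik} \le Q_{ij} + s_{ki}/2
\qquad \text{if $j$ lies between $i$ and $k$.}
\end{equation}
Indeed, in this situation $s_{ij} = s_{ik}$, and $u_{ik} > 0$ forces
$r_{ik} = 2$ and $r_{ij} = 1$, so that $u_{ik} \le s_{ij}/2 \le u_{ij}$. The
second inequality follows from the first.

If $i$ or $j$ lies between the other two of $i,j,k$, then~\eqref{eq:three} is a
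consequence of~\eqref{eq:between}. Otherwise $s_{ij} = s_{ik}$ and
$s_{ji} = s_{jk}$. As $\min\{s,t\} \le Q_r(s,t) \le s + 1$, we then get
$Q_{ij} \ge \min\{s_{ik},s_{jk}\} \ge \min\{Q_{ik},Q_{jk}\} - 1$.

For~\eqref{eq:four}, call the four vertices $1,2,3,4$, and form the sums
$S_2,S_3,S_4$ as in~\eqref{eq:sums}, with $Q$ in place of $q$. We must show that
the two smallest differ by at most one. If $i$ does not lie between any two of
the other vertices, we write $s_i$ for the common value of the $s_{ij}$. Up to
renumbering, there are three cases.

\smallskip
{\em Case 1: No vertex lies between two others.} After subtracting
$\frac12 \sum_i s_i$, the three sums become $u_{ij} + u_{kl}$. In the present
case, two neighbors of the same vertex are themselves neighbors. So if no three
vertices are mutual neighbors, then distinct pairs of neighbors are disjoint and
occur in only one of the sums. The other two sums lie in $[0,1]$, and all three
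are nonnegative, which gives the claim. If $1,2,3$ are mutual neighbors, say,
then for $\{i,j,k\} = \{1,2,3\}$,
\[
u_{jk} + u_{i4} = \tfrac12 (s_1 + s_2 + s_3) + (u_{i4} - s_i/2),
\]
and the last bracket lies in $[-1/2,1/2]$.

\smallskip
{\em Case 2: The vertex $1$ lies between any two of the others.} For
$i \in \{2,3,4\}$ put $t_i \defl s_i$ if $i$ is a neighbor of $1$, and
$t_i \defl 0$ otherwise. If $\{i,j,k\} = \{2,3,4\}$, then
$u_{jk} = \min\{t_j,t_k\}/2$, and hence
\[
S_i = \tfrac12 (s_2 + s_3 + s_4)
+ \tfrac12 \bigl( t_i + \min\{t_j,t_k\} \bigr) + \xi_i,
\qquad \xi_i \defl \tfrac12 (s_{1i} - t_i) + u_{1i}.
\]
Here $\xi_i \in [0,1]$, because $\xi_i = s_{1i}$ if $i$ is a neighbor of $1$, and
$u_{1i} \le 1/2$ if it is not. The term $t_i + \min\{t_j,t_k\}$ takes its least
value for at least two indices~$i$, and the claim follows.

\smallskip
{\em Case 3: The vertex $2$ separates $1$ from $3$ and $4$ but does not lie
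between $3$ and~$4$.} We assume that $r_{23} \le r_{24}$ and
verify~\eqref{eq:crit} with $\theta = 1$. Since $s_{13} = s_{14}$,
$s_{23} = s_{24}$, $s_{31} = s_{32}$, and $s_{41} = s_{42}$,
\[
S_3 - S_4 = (u_{24} - u_{14}) - (u_{23} - u_{13}).
\]
Both brackets lie in $[0,1]$ by~\eqref{eq:between}, so $|S_3 - S_4| \le 1$.
Next, \eqref{eq:between} gives $Q_{13} \le Q_{12} + s_{32}/2$. If $3$ lies
between $2$ and $4$, it also gives $Q_{24} \le Q_{34} + 1/2$, and thus
$S_3 \le S_2 + 1$. Otherwise $s_{34} = s_{32}$ and $s_{43} = s_{42}$, so that
$Q_{24} - Q_{34} = (s_{24} - s_{32})/2 + u_{24} - u_{34}$ and
\[
S_3 - S_2 \le s_{24}/2 + u_{24} - u_{34}.
\]
If $r_{24} \ge 2$, then $u_{24} \le 1/2$. If $r_{24} = 1$, then $2,3,4$ are
mutual neighbors and $u_{24} - u_{34} = (s_{24} - s_{34})/2 \le 1/2$. In both
cases $S_3 \le S_2 + 1$.
\end{proof}

On a finite graph, we shall cut off $Q_r$ at a level that decreases slowly
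with~$r$.

\begin{proof}[Proof of Theorem~\ref{Thm:finite}]
Put $\theta \defl 1 + 1/n$, $\lam \defl \min\{\del,2\rho\}/\theta$, and
$c \defl 1 + 2\rho/\lam$. Let $G$ be a finite connected bipartite graph of
girth greater than $4^{n+2}$ in which the vertices of the two classes $P$ and
$V$ have degrees $n+1$ and $(n+1)^2$, respectively. Such graphs are well known
to exist~\cite{FurLSUW}. For instance, the free product of two cyclic groups of
orders $n+1$ and $(n+1)^2$ is residually finite, so it has a finite quotient in
which no alternating product of at most $4^{n+2}$ nontrivial elements of the
factors is trivial. The cosets of the two factors in this quotient, joined when
they intersect, form a graph as required. Counting edges gives
$|P| = (n+1)|V|$. By the girth condition, every ball of radius $4^{n+1}$ in $G$
is a tree, and its paths are the unique shortest paths in $G$ between their
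endpoints.

Let $A$ be the edge set of $G$. Choose a permutation $\sigma$ of $A$ that
permutes the $n+1$ edges at each $p \in P$ cyclically. For edges $a,e$ at the
same vertex $p$, put $s(a,e) \defl k/n$, where $k \in \{0,\dots,n\}$ is
determined by $a = \sigma^{k+1}(e)$. Then
\begin{equation} \label{eq:saw}
s(e,e) = 1, \qquad s(\sigma(e),e) = 0, \qquad
s(\sigma(a),e) \le s(a,e) + 1/n.
\end{equation}
For each ordered pair of distinct vertices $p,p' \in P$, let $e(p,p')$ be the
first edge of a shortest path from $p$ to $p'$. For $a,b \in A$, let $r(a,b)$ be
half the distance of $p_a$ and $p_b$ in $G$, and if $p_a \ne p_b$, put
$s_{ab} \defl s(a,e(p_a,p_b))$. Set
\[
\kappa(0) \defl c, \qquad
\kappa(r) \defl \max\Bigl\{ 0,\, 2 - \frac{\log_2 r}{n} \Bigr\}
\quad \text{for $r \ge 1$.}
\]
Finally, writing $r = r(a,b)$, define
\[
q(a,b) \defl \begin{cases}
\kappa(0) & \text{if $r = 0$,} \\
\min\bigl\{ Q_r(s_{ab},s_{ba}),\, \kappa(r) \bigr\} & \text{if $r \ge 1$.}
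\end{cases}
\]
We show that $q$ is $\theta$-admissible.

Condition~(1) is clear. If $a \ne b$ and $v_a = v_b$, then $r(a,b) = 1$,
$e(p_a,p_b) = a$, and $e(p_b,p_a) = b$. Hence $s_{ab} = s_{ba} = 1$ and
$q(a,b) = 2$, which is~(2). For~(3), take $a \defl \sigma(e(p,p'))$ and
$b \defl \sigma(e(p',p))$.

For (4) and~(5) we make three observations. First, by~\eqref{eq:saw} and the
monotonicity and Lipschitz property of $Q_r$, we have
$q(\sigma(a),b) \le q(a,b) + 1/n$ for all $a,b$. If $p_{a'} = p_a$, then
$a' = \sigma^k(a)$ and $a = \sigma^{n+1-k}(a')$ for some $k \in \{0,\dots,n\}$.
Therefore, for all $b,b' \in A$,
\begin{gather}
q(a',b) - q(a,b) \le k/n \le 1, \label{eq:rot1} \\
q(a',b) - q(a,b) + q(a,b') - q(a',b') \le (n+1)/n = \theta. \label{eq:rot2}
\end{gather}
Second, call a pair $(a,b)$ {\em truncated} if $q(a,b) = \kappa(r(a,b))$. The
function $\kappa$ is nonincreasing, $\kappa(2r) \ge \kappa(r) - 1/n$, and
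$r(a,b) \le 2\max\{r(a,e),r(b,e)\}$. As $q \le \kappa \circ r$, it follows that
\begin{equation} \label{eq:trunc}
q(a,b) \ge \min\{q(a,e),q(b,e)\} - 1/n
\quad \text{for all $e$, if $(a,b)$ is truncated.}
\end{equation}
Third, $\kappa(r) = 0$ for $r \ge 4^n$. So $r(a,b) < 4^n$ whenever $q(a,b) > 0$,
and $0 < r(a,b) < 4^n$ whenever $(a,b)$ is not truncated.

Now consider~(4). It follows from~\eqref{eq:trunc} if $(a,b)$ is truncated and
from~\eqref{eq:rot1} if $p_e \in \{p_a,p_b\}$. It is trivial if $q(a,e)$ or
$q(b,e)$ vanishes. In all other cases $p_a,p_b,p_e$ are distinct and lie in the
ball of radius $4^{n+1}$ around $p_e$. We apply Lemma~\ref{Lem:tree} to this
tree and the numbers $s_{ab}$, $s_{ae}$, and so on. The values of $q$ are at
most the corresponding values of $Q$, with equality for the pair $(a,b)$,
so~\eqref{eq:three} gives~(4).

For~(5), let $a_1,\dots,a_4 \in A$, and write $p_i \defl p_{a_i}$. The
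inequality to be shown is invariant under exchanging $1$ with $2$, $3$ with
$4$, or the pair $(1,2)$ with $(3,4)$. Suppose first that $(a_1,a_2)$ or
$(a_3,a_4)$ is truncated. We may assume that $(a_1,a_2)$ is, and that $q_{13}$
is the largest of $q_{13},q_{14},q_{23},q_{24}$. As in the usual proof that
hyperbolicity is independent of the base point, \eqref{eq:trunc} and~(4) with
$e = a_3$ and $e = a_1$, respectively, yield
\[
q_{12} \ge q_{23} - 1/n, \qquad q_{34} \ge q_{14} - 1.
\]
Thus $S_2 \ge S_4 - \theta$.

Suppose now that neither pair is truncated, so that $p_1 \ne p_2$ and
$p_3 \ne p_4$. If the $p_i$ are not all distinct, we may assume that
$p_1 = p_3$. Then~\eqref{eq:rot2} with $(a,a',b,b') = (a_1,a_3,a_2,a_4)$ says
that $S_4 - S_2 \le \theta$. Let the $p_i$ be distinct. If $q_{13} = q_{24} = 0$,
there is nothing to prove, so assume by symmetry that $q_{13} > 0$. Then
$r(a_1,a_2)$, $r(a_1,a_3)$, and $r(a_3,a_4)$ are less than $4^n$, and all four
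vertices lie in the ball of radius $4^{n+1}$ around $p_1$. In the notation of
Lemma~\ref{Lem:tree} we have $q_{ij} \le Q_{ij}$, with equality for $q_{12}$ and
$q_{34}$. Hence~\eqref{eq:four} gives $S_2 \ge \min\{S_3,S_4\} - 1$. This
completes the proof that $q$ is $\theta$-admissible.

Lemma~\ref{Lem:scheme} now provides finite metric spaces $A$ and $B$ with
$d_\GH(A,B) = \rho$, where $A$ is $\del$-hyperbolic because
$\theta\lam \le \del$. The star $\E B$ is the union of $n|V|$ segments of length
$\lam/n$, and $|P| > n|V|$. Any correspondence between $\E A$ and $\E B$
therefore relates two of the points $x_p$ to points of the same segment, so its
distortion is at least $2\rho + \lam - \lam/n$. We conclude that
\[
d_\GH(\E A,\E B) \ge \rho + \frac{n-1}{n} \cdot \frac{\lam}{2}
= \rho + \frac{n-1}{n+1}\,\min\{\rho,\del/2\}. \qedhere
\]
\end{proof}

Letting $n \to \infty$ and combining this with Theorem~\ref{Thm:main}, we
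obtain formula~\eqref{eq:modulus}, both for arbitrary and for finite metric
spaces.


\end{document}
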